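# Maximal growth rate of parametric resonance after inflation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The largest growth rate of parametric resonance is determined for $N$ bose fields with arbitrary renormalizable, non-tachyonic coupling to the oscillating inflaton. Up to a bounded term it equals $\frac{N-1}{4\pi}\ln\theta$, where $\theta$ is the resonance parameter. The familiar limit $0.28$ can therefore be exceeded by an arbitrarily large factor as soon as two bosons mix. A mechanism attaining the maximum is solved in closed form at large amplitude and is shown to survive the cosmological expansion.

## 1 Introduction

After inflation the energy of the universe resides in a coherent oscillation $\xi=\xi_0\sin m_\xi t$, and it is released through the resonant growth of bose fields coupled to $\xi$. With time measured in units of $1/m_\xi$, a Fourier mode of $N$ real fields obeys

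$$
\ddot u+[\,k^2+\mathcal M^2(\xi)\,]\,u=0 . \tag{1}
$$

In a renormalizable theory the symmetric matrix $\mathcal M^2$ is at most quadratic in $\xi$. The fastest solution grows as $e^{\lambda t}$. The rate $\lambda$ fixes the epoch of inflaton decay, and with it the energy density available for GUT baryogenesis.

The thermal history in Yoshimura's lecture [1] rests on a formula for $\lambda$ derived in [2] for unmixed bosons with $\theta=g^2\xi_0^2/m_\xi^2\gg1$. Its maximum in the non-tachyonic region is $\frac1\pi\ln(1+\sqrt2)\simeq0.28$, whatever the amplitude. Kofman, Linde and Starobinsky [3] showed that the expansion scrambles the phase in this formula and lowers the effective rate to about $0.13$. Larger rates occur if the squared mass becomes negative [4].

Mixing is known to be another source of particle production. The formalism was given in [5]. Olive and Peloso [6] observed that a rotating mass matrix excites its massless eigenstate, an effect studied further in [7], and weak random mixing was treated in [8]. The negative effective squared mass of a light mode in a turning valley is familiar from multi-field inflation [9], and sharp spikes of an effective mass are known to produce particles violently [10]. These ideas underlie the mechanism used below. To my knowledge, however, it has not been determined how large $\lambda$ can be when $\mathcal M^2\ge0$.

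I shall derive three results.

(1) Let $\lambda_{\max}(N,\theta)$ be the supremum of $\lambda$ over all $k$ and all quadratic matrices obeying $0\le\mathcal M^2(\xi)\le\theta$ for $|\xi|\le\xi_0$. For every $N$ and all $\theta\ge1$,

$$
\Big|\,\lambda_{\max}(N,\theta)-\frac{N-1}{4\pi}\ln\theta\,\Big|\le C_N , \tag{2}
$$

where $C_N$ depends only on $N$. I do not compute $C_N$.

(2) For $N=2$ the leading term is attained by

$$
V=\tfrac12\,(g\xi\varphi_1-\mu\varphi_0)^2 . \tag{3}
$$

Let $\theta=g^2\xi_0^2\to\infty$ with $\kappa^2=\mu^2/\sqrt\theta>0$ and $k\ne1,2,\dots$ fixed. Then

$$
\lambda=\frac1\pi\ln\Big[\theta^{1/4}F(\kappa)\,\frac{|\sin\pi k|}{k}\Big]+o(1), \tag{4}
$$

$$
F(\kappa)=\frac{\pi^2\kappa^2\,e^{-\pi\kappa^2/4}}{4\,\big|\Gamma(\frac54+\frac i4\kappa^2)\big|^2}. \tag{5}
$$

For example $F(\sqrt2)\simeq1.66$, and the leading term of (4) is $2.0$ at $\theta=10^8$ and $k=0$.

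(3) No rapidly varying phase enters this mechanism. The same amplification, of order $\theta^{1/4}$ per zero crossing, occurs in the expanding universe.

Section 2 proves the upper bound in (2). Sections 3 and 4 prove the lower bound and (4). Section 5 treats the expanding universe.

## 2 Bound on the growth rate

It is convenient to prove a more general statement. Let $P(t)$ be a real symmetric $N\times N$ trigonometric polynomial of period $2\pi$ and degree at most $d$, with $0\le P\le\theta$ and $\theta\ge1$. Then the growth rate of $\ddot u+Pu=0$ obeys

$$
\lambda\le\frac{d\,(N-1)}{8\pi}\ln\theta+C . \tag{6}
$$

In this section $C$ and $c$ denote positive constants depending only on $N$ and $d$. The case $d=2$ gives the upper bound in (2) for $k^2\le\theta$. For $k^2>\theta$, the energy $|\dot u|^2+u^TPu$ and Bernstein's inequality $\|\dot P\|\le2\theta$ give $\lambda\le1$ directly.

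The proof uses a regularized energy, an idea from the theory of weakly hyperbolic equations [11]. Write $I(t,s)=[t-s,t+s]$, and let $p$ be a trigonometric polynomial of degree at most $dN$. Four standard facts are needed.

(a) Let $p\ge0$. If $p$ has no complex zero at distance less than $2s$ from $t_0$, with $s\le\pi$, then $\max p\le C_0\min p$ on $I(t_0,s)$. If it has no zero at a distance between $s/10$ and $10s$, with $s\le1$, then $p(t)\ge c\max_{I(t_0,s)}p$ for $s/2\le|t-t_0|\le2s$. Both statements follow by writing $p$ as a product of factors $\sin\frac12(t-z)$.

(b) On an interval of radius $s\le\pi/2$ one has $\max|\dot p|\le Cs^{-1}\max|p|$ (the Markov–Videnskii inequality [12]).

(c) Let $0\le S\le1$ be a symmetric matrix with $\|\ddot S\|\le C\varrho^{-2}$ on $I(t,\varrho)$. In its eigenbasis at time $t$, with eigenvalues $S_i$, one has $|\dot S_{ij}|\le C\varrho^{-1}\max(S_i,S_j)^{1/2}$. This is Glaeser's inequality [13]. To prove it, apply Taylor's formula with steps $\pm\varrho\sqrt\phi$ to $\phi=e^TSe\ge0$, where $e$ is either eigenvector or their normalized sum.

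(d) Consider a family of functions definable, with parameters, by algebraic operations, inequalities and the sine function on a bounded interval. The domain of each member splits into a uniformly bounded number of intervals on which it is $C^2$ and monotone. Choices, such as that of an eigenframe, can be made within this class. These are the monotonicity and choice theorems for the o-minimal structure $\mathbb R_{\rm an}$ [14]. In particular, a uniformly bounded family has uniformly bounded total variation.

The first task is to construct a local time scale. Let $\omega_i^2$ be the eigenvalues of $P$, and put

$$
D_\sigma(t)=\det(1+\sigma^2P)=\sum_{r=0}^N\sigma^{2r}p_r(t). \tag{7}
$$

Each $p_r$ is non-negative and has degree at most $dr$. Let $\{t_j\}$ be the periodic set consisting of $0$ and the real parts of the zeros of all $p_r\not\equiv0$. It has at most $C$ points per period.

Take a constant $K\ge1$, to be fixed below. Call $I(t,s)$ *good* if $\max D_{s/K}\le2C_0\min D_{s/K}$ on it. Let $s_j$ be the largest $s\le1$ for which $I(t_j,s)$ is good, and define

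$$
s(t)=\min_j\,\big(s_j+|t-t_j|\big). \tag{8}
$$

This function is periodic, has slope $\pm1$, and has at most $C$ corners per period. Fact (c) applied to $P/\theta$ gives $|\dot P_{ii}|\le C\sqrt\theta\,\omega_i$, hence $|\partial_t\ln D_\sigma|\le C\sigma\sqrt\theta$. All intervals of radius less than $c\theta^{-1/4}$ are therefore good, so $s(t)\ge c\theta^{-1/4}$.

Every $t$ lies in the middle half of a good interval of radius $\varrho\ge s(t)/6$. Indeed, let $t_j$ be the nearest marked point, at distance $x$. If $x\le s_j/2$, take $I(t_j,s_j)$. Otherwise take $I(t,x/2)$, which is good by (a) applied to each $p_r$.

On this interval let $\sigma=\varrho/K$ and $S=(1+\sigma^2P)^{-1}$. The entries of $D_\sigma S$ are trigonometric polynomials bounded by $\max D_\sigma$. Goodness and (b) then give $\|\ddot S\|\le C\varrho^{-2}$, with $C$ independent of $K$. Apply (c) to $\dot S=-\sigma^2S\dot PS$, and set $\Omega_i^2=s^2\omega_i^2+\frac14$. The result is

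$$
s^3|\dot P_{ij}|\le\frac{C_1}{K}\,(K^2+\Omega_i^2)\,(K^2+\Omega_j^2)^{1/2}\qquad(\Omega_i\ge\Omega_j), \tag{9}
$$

with $C_1$ independent of $K$. Now fix $K=2(C_1+1)$.

The second task is to construct an adiabatic invariant. Between corners put $d\tau=dt/s$ and $u=s^{1/2}v$, and denote $d/d\tau$ by a prime. Then

$$
v''+\Omega^2v=\tfrac12v,\qquad \Omega=(s^2P+\tfrac14)^{1/2}. \tag{10}
$$

Let $B$ be the symmetric solution of $\Omega'+B\Omega+\Omega B=0$. Take components in an orthonormal eigenframe $O$ chosen according to (d), with ordered eigenvalues, and let $A=O^TO'$. One finds

$$
B_{ij}=-\frac{(s^3\dot P\pm2s^2P)_{ij}}{(\Omega_i+\Omega_j)^2},\qquad
B_{ii}=-\frac{\Omega_i'}{2\Omega_i},\qquad
B_{ij}=A_{ij}\frac{\Omega_i-\Omega_j}{\Omega_i+\Omega_j}\quad(i\ne j). \tag{11}
$$

With $b_{ij}=B_{ij}/\sqrt{\Omega_i\Omega_j}$, equations (9) and (11) imply

$$
|B_{ij}|\le C\min(\Omega_i,\Omega_j),\qquad |b_{ii}|\le\tfrac12\quad\text{when }\Omega_i\ge K. \tag{12}
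$$

Call a quantity *harmless* if the $\tau$-integral of its modulus over a period is at most $C$. By (d) the following are harmless: $A_{ij}$, $b_{ij}'$, $b_{ii}=\frac12(1/\Omega_i)'$, and $(\sqrt{\Omega_j/\Omega_i}\,)'$ for $\Omega_j\le\Omega_i$.

The components of $X=\Omega^{1/2}v$ and $Y=\Omega^{-1/2}(v'-Bv)$ obey exactly

$$
\begin{aligned}
X_i'&=\Omega_iY_i+\sum_j\tilde A_{ij}X_j,\\
Y_i'&=-\Omega_i(1-b_{ii}^2)X_i+\frac{X_i}{2\Omega_i}+\sum_j(\tilde A_{ij}Y_j-\mathcal E_{ij}X_j).
\end{aligned} \tag{13}
$$

Here $\tilde A_{ij}=-2A_{ij}\sqrt{\Omega_i\Omega_j}/(\Omega_i+\Omega_j)$, which is harmless. With $\hat B$ the off-diagonal part of $B$,

$$
\mathcal E_{ij}=b_{ij}'+\frac{A_{ij}(B_{jj}-B_{ii})}{\sqrt{\Omega_i\Omega_j}}+\frac{(\hat B^2+[A,\hat B])_{ij}}{\sqrt{\Omega_i\Omega_j}} . \tag{14}
$$

All of $\mathcal E$ is harmless. To see this, note that $|\hat B_{ij}|\le|A_{ij}|$ always, and that $|A_{ij}|\le3|\hat B_{ij}|$ when the two frequencies differ by more than a factor 2.

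For the second term of (14), suppose $\Omega_i\ge\Omega_j$. If $\Omega_i\le2\Omega_j$, the term is at most $C|A_{ij}|$ by (12). Otherwise it equals $-(A_{ij}/\Omega_j)(\sqrt{\Omega_j/\Omega_i}\,)'$, whose first factor is bounded.

For the third term, (12) gives

$$
|\hat B_{il}\hat B_{lj}|\le C\sqrt{\Omega_i\Omega_j}\,\big(|A_{il}|+|A_{lj}|\big).
$$

A product $A_{il}\hat B_{lj}$ reduces to this case if $\Omega_l>2\Omega_i$. Otherwise it is at most $C\sqrt{\Omega_i\Omega_j}\,|A_{il}|$ by (12). The transposed product is treated in the same way.

Now take

$$
E=\sum_i(Y_i^2+\rho_iX_i^2),\qquad \rho_i=1-\min(b_{ii}^2,\tfrac14).
$$

In $E'$ the terms proportional to $\Omega_i$ cancel, apart from $2\Omega_i(b_{ii}^2-\frac14)_+X_iY_i$. By (12) this remainder occurs only for $\Omega_i<K$, so it is at most $C|b_{ii}|E$. Also $\rho_i'$ is harmless and $\rho_i^{-1/2}\le1+|b_{ii}|$. It follows that

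$$
E'/E\le\frac1{2\Omega_{\min}}+\text{harmless}.
$$

By (12), $E$ is comparable to $v^T\Omega v+v'^T\Omega^{-1}v'$. It therefore changes by a bounded factor at each of the at most $C$ corners and frame discontinuities. Integrating over a period and using $s$ as the integration variable gives

$$
2\pi\lambda\le C+\frac14\int_0^{2\pi}\frac{dt}{s\,\Omega_{\min}}
=C+\frac14\int_{c\theta^{-1/4}}^{1+\pi}\frac{ds}{s}\sum_{t:\,s(t)=s}\frac1{\Omega_{\min}(t)} . \tag{15}
$$

The last task is to count the terms in this sum. Discard the values $s>1/10$. Discard also those within a factor 10 of some $s_j$, of some $|t_i-t_j|$, or of the distance from some $t_j$ to a zero of $p_N$ (when $p_N\not\equiv0$). The discarded set has bounded measure $ds/s$, so it contributes at most $C$.

For a remaining $s$, the points $t_j$ with $s_j<s$ form clusters of diameter less than $s/10$, separated by more than $10s$. Choose one $t_j$ in each cluster. The cluster gives exactly two solutions of $s(t)=s$, at distances between $0.9s$ and $1.1s$ from $t_j$. Put $\sigma=s/K$ and

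$$
D_\sigma^-=D_\sigma-\sigma^{2N}p_N .
$$

This is a positive trigonometric polynomial of degree at most $d(N-1)$. There are two kinds of cluster.

In the first kind, $D^-_\sigma$ has a zero within $4s$ of $t_j$. Its zeros come in conjugate pairs, so there are at most $d(N-1)$ such clusters. Since $\Omega_{\min}\ge\frac12$, they contribute to (15) at most

$$
d(N-1)\int_{c\theta^{-1/4}}^{1}\frac{ds}s=\frac{d(N-1)}4\ln\theta+C. \tag{16}
$$

In the second kind, $D^-_\sigma$ varies by at most a factor $C_0$ on $I(t_j,2s)$. But $I(t_j,s)$ is not good, because $s>s_j$. Hence $\max D_\sigma>2\max D_\sigma^-$ on $I(t_j,s)$, and

$$
\chi_j(s)\equiv\frac{\sigma^{2N}\max_{I(t_j,s)}p_N}{D^-_\sigma(t_j)}>1 .
$$

The ratio $\chi_j(s)/s^2$ does not decrease with $s$. Thus $s\ge s_j^*$ and $\chi_j(s)\ge(s/s_j^*)^2$, where $s_j^*$ is defined by $\chi_j(s_j^*)=1$. At the two solutions, fact (a) gives

$$
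\sigma^2\omega_{\min}^2\ \ge\ \frac{\sigma^2p_N}{p_{N-1}}\ \ge\ \frac{\sigma^{2N}p_N}{D^-_\sigma}\ \ge\ c\,\chi_j(s).
$$

So $\Omega_{\min}\ge cs/s_j^*$ there, and the clusters of the second kind contribute at most $C\sum_j\int_{s_j^*}^\infty s_j^*\,ds/s^2\le C$. Together with (16), this proves (6).

The same argument covers $P\ge-c_0$ for a fixed $c_0>0$, which includes the trilinear coupling of [1]. One applies the construction to $P+c_0$, and the extra term $c_0s^2v$ in (10) adds at most $Cc_0$ to $\lambda$.

## 3 Zero crossing of mixed bosons

The potential (3) has a flat valley along $(\varphi_0,\varphi_1)\propto(g\xi,\mu)$. When $\xi$ crosses zero, the valley turns through an angle $\pi$ in a time of order $\theta^{-1/4}$. A displacement along the valley is then flung outward like a bead on a swinging rod. After rescaling time, the crossing is described by

$$
u_1''=-xw,\qquad u_0''=\kappa w,\qquad w\equiv xu_1-\kappa u_0 , \tag{17}
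$$

where a prime now denotes $d/dx$.

As $x\to\pm\infty$, every solution has $u_0=\alpha_\pm+\beta_\pm x+o(1)$. The heavy coordinate $y=w/x$ oscillates with a limiting action $J_\pm=\lim\frac12(|x|y^2+y'^2/|x|)$. These limits are a special case of the estimate (28) below. For $\beta_-=J_-=0$ the exact result is

$$
\beta_+=-F(\kappa)\,\alpha_-,\qquad J_+=F(\kappa)\,e^{-\pi\kappa^2/2}\,\alpha_-^2 . \tag{18}
$$

To derive it, note that (17) gives $w''+(x^2+\kappa^2)w=2u_1'$, and hence

$$
\mathcal Lw\equiv w'''+(x^2+\kappa^2)w'+4xw=0 . \tag{19}
$$

The Fourier transform of (19) is $\hat w_{pp}-\frac2p\hat w_p+(p^2-\kappa^2)\hat w=0$. Put $\eta=\kappa^2/4$. In terms of Kummer's function $U$ [15], one solution is

$$
\hat w(p)=\frac{\Gamma(\frac54-i\eta)}{\Gamma(\frac32)}\,e^{-ip^2/2}\,U\big(-\tfrac14-i\eta,-\tfrac12,ip^2\big)
=1-\frac{\kappa^2}2p^2+\Xi\,p^3+\cdots . \tag{20}
$$

The connection formula for $U$ and the reflection formula for $\Gamma$ give

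$$
\Xi=\frac83\,e^{3\pi i/4}\,\frac{\Gamma(\frac54-i\eta)}{\Gamma(-\frac14-i\eta)},\qquad
{\rm Re}\,\Xi=\frac4{3\pi}\,e^{\pi\eta}\,\big|\Gamma(\tfrac54+i\eta)\big|^2 . \tag{21}
$$

Let $W(x)=\int_0^\infty\hat w(p)\,e^{ipx}dp$, taken along any ray $-\frac\pi2<\arg p<0$, where $\hat w$ has Gaussian decay. Integration by parts leaves only a boundary term, $\mathcal LW=3i$. Thus $w={\rm Re}\,W$ solves (19).

For $x\to-\infty$, Watson's lemma gives

$$
W=\frac ix+\frac{i\kappa^2}{x^3}+\frac{6\,\Xi}{x^4}+\cdots ,
$$

so $w\sim6\,{\rm Re}\,\Xi/x^4$ with no oscillating part. Define $u_1$ by $u_1''=-xw$ and $u_1(-\infty)=0$, and put $u_0=(xu_1-w)/\kappa$. The quantity $w''+(x^2+\kappa^2)w-2u_1'$ is constant by (19) and vanishes at $-\infty$, so (17) holds. Since $u_1\sim-3\,{\rm Re}\,\Xi/x$,

$$
\alpha_-=-3\,{\rm Re}\,\Xi/\kappa,\qquad \beta_-=J_-=0 . \tag{22}
$$

Next integrate $u_0''=\kappa w$ against $e^{-\delta x^2}$. Choosing the ray close enough to the real axis to exchange the integrals, one finds

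$$
\int u_0\,(e^{-\delta x^2})''\,dx=\kappa\,{\rm Re}\int_0^\infty\hat w(p)\sqrt{\pi/\delta}\;e^{-p^2/4\delta}\,dp .
$$

The limit $\delta\to0$ gives $\beta_+=\pi\kappa$.

Finally, for $x\to+\infty$ the saddle point $p=x$ dominates $W$. From $U\sim(ip^2)^{1/4+i\eta}$, the amplitude of $w$ is $\sqrt{8x}\,e^{-\pi\eta/2}|\Gamma(\frac54+i\eta)|$. Hence $J_+=4e^{-\pi\eta}|\Gamma(\frac54+i\eta)|^2$. Comparison with (21) and (22) yields (18).

There is a simple check at $\kappa\gg1$, where the field stays in the valley. The coordinate along the valley obeys $r''=\kappa^2r/(x^2+\kappa^2)^2$, with solution

$$
r=\kappa^{-1}\sqrt{x^2+\kappa^2}\,\Big(\frac\pi2+\arctan\frac x\kappa\Big).
$$

This goes from $1$ to $\pi x/\kappa$, in agreement with $F\to\pi/\kappa$. The minus sign in (18) is due to the half turn of the valley.

## 4 Growth rate with mixing

For general $N$ consider the mode potential

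$$
V=\frac12\sum_{c=1}^{N-1}\big(m_c(t)\,u_c-\mu u_0\big)^2+\frac12q(t)|u|^2,\qquad
m_c=\frac{f_c(t)}{\epsilon^2},\quad \mu=\frac{\mu_0}{\epsilon}. \tag{23}
$$

The smooth functions $f_c,q$ and the constant $\mu_0>0$ are held fixed as $\epsilon\to0$. Periodicity is not assumed. Let the zeros $t_1<t_2<\cdots$ of the $f_c$ be simple, each belonging to only one field. If $m_a$ vanishes at $t_j$, define

$$
\kappa_j^2=\frac{\mu^2}{|\dot m_a(t_j)|},\qquad G_j=|\dot m_a(t_j)|^{1/2}F(\kappa_j). \tag{24}
$$

Let $L_j$ be the value at $t_{j+1}$ of the solution of $\ddot r+qr=0$ with $r(t_j)=0$ and $\dot r(t_j)=1$, and assume $L_j\neq0$.

Let $\alpha_j$ be the amplitude of the light mode arriving at $t_j$, defined precisely below. For any fixed $n$,

$$
\alpha_{n+1}=\big(\alpha_1+o(1)\big)\prod_{j=1}^n(-G_jL_j). \tag{25}
$$

In the periodic case with $n$ crossings per period, the same product is asymptotic to the largest Floquet multiplier.

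For the proof, divide the time axis into fixed cells, each containing one $t_j$ in its interior. In a cell use $x=(t-t_j)/\epsilon$ and multiply all masses by $\epsilon$. Let $a$ label the field whose mass vanishes, $b$ the other heavy fields, and $c$ either kind. Then $|m_a|\asymp|x|$, $|m_b|\asymp1/\epsilon$ and $\epsilon=O(1/x)$. Inside $O(\cdot)$, $x$ stands for $|x|$. The ratios $\ell_c=\mu/m_c$ have $p$-th derivatives $\ell_a^{(p)}=O(x^{-1-p})$ and $\ell_b^{(p)}=O(\epsilon^{1+p})$.

Consider first the region $|x|\ge R$, with $R$ large. In terms of the unit vectors $e_0,e_c$, put $\tilde e=e_0+\sum_b\ell_be_b$, $\nu=|\tilde e|^2$, and

$$
n_0=\tilde e+\ell_ae_a,\qquad n_a=\nu e_a-\ell_a\tilde e,\qquad n_b=e_b-\ell_be_0 .
$$

The mass matrix is $\mathcal M^2=m_a^2\hat n\hat n^T+\sum_bm_b^2n_bn_b^T$, where

$$
\hat n=e_a-\ell_ae_0=\nu^{-1}\Big(n_a+\ell_a\sum_b\ell_bn_b\Big).
$$

Set $\omega_a^2=m_a^2+\mu^2/\nu$ and $\omega_b=|m_b|$. Since $n_a\cdot n_b=0$,

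$$
\begin{aligned}
\mathcal M^2n_0&=0,\\
\mathcal M^2n_a&=\omega_a^2n_a+\textstyle\sum_bO(\epsilon x)\,n_b,\\
\mathcal M^2n_b&=\omega_b^2n_b+O(\epsilon x)\,n_a+\textstyle\sum_{b'}O(1)\,n_{b'} .
\end{aligned} \tag{26}
$$

Introduce the variables

$$
r=n_0\cdot u,\qquad \varpi=n_0\cdot u'-n_0'\cdot u,\qquad y_c=n_c\cdot u,
$$

and the sizes $\Sigma=|r|+|x\varpi|$ and $h^2=\sum_c(\omega_cy_c^2+y_c'^2/\omega_c)$. The frame differs from $\{e_0,e_c\}$ by $O(1/x)$. Hence $u_0=O(|r|+hx^{-3/2})$ and $u_c=O(|r|/x+hx^{-1/2})$. Solving for $u_0'$ and $\ell_cu_c'$ in terms of $n_0\cdot u'$ and $\ell_cn_c\cdot u'$ shows that these velocities are $O(\Sigma/x+hx^{-1/2})$. Each $n_c'\cdot u'$ is a combination of them with coefficients $O(x^{-2})$. The equations of motion therefore become

$$
\begin{aligned}
r'-\varpi&=2n_0'\cdot u=O(x^{-3}\Sigma+x^{-5/2}h),\\
\varpi'+\epsilon^2qr&=-n_0''\cdot u=O(x^{-4}\Sigma+x^{-7/2}h),\\
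y_c''+u\cdot\mathcal M^2n_c&=2n_c'\cdot u'+n_c''\cdot u-\epsilon^2qy_c=O(x^{-3}\Sigma+x^{-5/2}h).
\end{aligned} \tag{27}
$$

Now vary the constants. Let $(\alpha,\beta)$ be the value and slope at $x=0$ of the solution of $r''+\epsilon^2qr=0$ that has data $(r,\varpi)$ at $x$. Write $y_c={\rm Re}\,[z_c\sqrt{2/\omega_c}\,e^{-i\int\omega_cdx}]$. These WKB functions solve the oscillator equation up to an error $O(x^{-2})$ in $\omega_c^2$. For $\Psi=(\alpha,\beta,z)$, equations (26) and (27) give

$$
\alpha'=O(x^{-2})|\Psi|,\qquad\beta'=O(x^{-3})|\Psi|,\qquad z'=O(x^{-2})|\Psi|+O(\epsilon)|z| . \tag{28}
$$

The last term is absent for $N=2$. A cell has length $O(1/\epsilon)$, so by Gronwall's inequality the propagator on either side of the crossing is uniformly bounded. Its rows and columns belonging to $\alpha$ and $\beta$ differ from those of the identity by $O(1/R)$.

In the region $|x|\le R$ use instead $\tilde u=\tilde e\cdot u$, $u_a$ and $z_b$. With $w=m_au_a-\mu\tilde u$, they obey

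$$
\tilde u''=\mu w+O(\epsilon),\qquad u_a''=-m_aw+O(\epsilon),\qquad z_b'=O(\epsilon^{1/2}),
$$

where the errors are relative to the norm of $(\tilde u,\tilde u',u_a,u_a',z_b)$. Moreover $m_a\to\dot f_a(t_j)\,x$ uniformly. The propagator thus converges to that of (17), rescaled by $|\dot f_a(t_j)|^{1/2}$.

Let $\epsilon\to0$ and then $R\to\infty$. The transfer matrix of $\Psi$ across the whole cell stays bounded, and by (18) its element from $\alpha$ to $\beta$ tends to $-\epsilon G_j$, a number independent of $\epsilon$.

At the boundary between two cells, $r$ and $\varpi$ are unchanged. All $\omega_c$ are comparable there, so the $z_c$ transform among themselves by a bounded matrix. Moving the reference point from $t_j$ to $t_{j+1}$ gives

$$
\alpha\to\epsilon^{-1}L_j\beta+O(1)\alpha,\qquad \beta\to O(1)\beta+O(\epsilon)\alpha .
$$

The junction matrix is therefore $\epsilon^{-1}\big(L_j|\alpha\rangle\langle\beta|+O(\epsilon)\big)$.

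Multiplying cells and junctions proves (25), with $\alpha_j$ the value of $\alpha$ on entering the $j$-th cell, for bounded initial $\Psi$. In the periodic case, $\epsilon^n$ times the monodromy matrix is a bounded matrix of rank one plus $O(\epsilon)$. Its trace tends to $\prod_j(-\epsilon G_jL_j)\neq0$, which proves the statement about the multiplier.

Two special cases complete the results of the introduction. For (3) one has $\epsilon=\theta^{-1/4}$, $q=k^2$, two crossings per period, $G_j=\theta^{1/4}F(\kappa)$ and $L_j=\sin(\pi k)/k$. This gives (4).

For general $N\ge2$ take $k=0$ and $f_c=\sin t-\zeta_c$, with distinct $\zeta_c\in(-1,1)$. The mass matrix is non-negative and quadratic in $\xi$. With $\epsilon^{-4}=\theta/5$, its norm is below $\theta$ for large $\theta$. There are $2(N-1)$ crossings per period, each with $L_j=t_{j+1}-t_j>0$, so

$$
2\pi\lambda=2(N-1)\ln\theta^{1/4}+O(1).
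$$

This is the lower bound in (2). For $N=1$, or for bounded $\theta$, the lower bound follows from $\lambda\ge0$.

## 5 Thermal history after inflation

In the expanding universe, with scale factor $a$, the modes $u=a^{3/2}\varphi$ of the model (3) are governed by (23) with

$$
q=\frac{k^2}{a^2}-\frac32\dot H-\frac94H^2 .
$$

Section 4 thus applies without change. Start before the first crossing with the heavy boson in its adiabatic vacuum and the light boson in a state independent of $\theta$. Let $\langle|\alpha_1|^2\rangle$ be the variance of the freely evolved light mode at $t_1$. By (18) and (25), the occupation number of the heavy boson after a fixed number $n$ of crossings is

$$
\langle N_k\rangle=\big(1+o(1)\big)\,G_n\,e^{-\pi\kappa_n^2/2}\,\langle|\alpha_1|^2\rangle\prod_{j=1}^{n-1}(G_jL_j)^2\ \propto\ \theta^{(2n-1)/4}. \tag{29}
$$

For an unmixed boson the number produced in $n$ crossings stays bounded as $\theta\to\infty$, and it depends erratically on the phases $\int g|\xi|\,dt$ [3]. No such phase appears in (29).

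In the matter dominated background $\xi\propto\sin t/t$, let $\theta_1=g^2\dot\xi(t_1)^2$. Then

$$
\kappa_j^2=j\kappa_1^2,\qquad G_j=\theta_1^{1/4}j^{-1/2}F(\kappa_j),\qquad L_j\to\pi\quad(k\to0).
$$

What follows is an order-of-magnitude estimate and is not part of the proofs. Take $m_\xi=10^{13}$ GeV as in [1] and $g=0.1$, so that $|\dot\xi(t_1)|\simeq10^5m_\xi^2$ and $\theta_1\simeq10^8$. With $\kappa_1=1$, the factors $\pi G_j$ at the first two crossings are about $460$ and $370$.

The linear treatment must fail once the velocity $G_j\varphi_0$ imparted at a crossing is comparable to $\dot\xi$. This happens when $\varphi_0$ reaches several hundred $m_\xi$. Vacuum fluctuations of size $m_\xi/10$ exceed that value by the third crossing, so back reaction sets in at $m_\xi t_d\simeq3\pi$. The corresponding value is several hundred in [1] and of order $10^2$ in [3].

The energy density varies as $t_d^{-2}$. Under the assumption of immediate thermalization made in [1], and with 200 species, the temperature would be about $5\times10^{14}$ GeV. This is roughly seven times the value at $m_\xi t_d=100/0.22$. It should be read as a ceiling, since thermalization after resonance can be slow [16].

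GUT baryogenesis can also proceed without thermalization, through the decay of resonantly produced heavy bosons [17]. The quanta counted in (29) become as heavy as $g|\xi|$ between crossings, as in instant preheating [18], and (29) gives their abundance in the linear stage. A computation of the resulting baryon asymmetry would require a complete model that keeps the valley of (3) light, together with a treatment of the nonlinear stage. Neither is attempted here.
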